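\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{One Short Reduction for the Hardness of\\ Elementary Net Synthesis from Restricted Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transition system (TS) is the state graph of an elementary net system exactly when it is feasible, that is, when it has both the state separation property (SSP) and the event state separation property (ESSP).
Rosenke and Tredup proved that SSP, ESSP, and feasibility are NP-complete on two very small classes of inputs: paths that use each event at most three times, and TSs of in- and out-degree at most two that use each event at most twice.
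Their proof consists of four reductions and a long catalogue of regions.
We derive all six hardness results from one reduction of linear size, which needs no such catalogue.
The reduction also shows slightly more:
in both classes, it is NP-hard to distinguish feasible TSs from TSs that have neither separation property.
\end{abstract}


\section{Introduction}

The synthesis problem for elementary net systems starts from a transition system (TS) $A$ and asks for a net whose reachable markings and firing steps reproduce the states and edges of $A$.
The candidates for the places of this net are the \emph{regions} of $A$, sets of states whose border is crossed in the same way by all edges with the same event.
Regions have two jobs.
They must tell different states apart, which is the \emph{state separation property} (SSP), and they must disable an event wherever $A$ does not offer it, which is the \emph{event state separation property} (ESSP).
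A net exists precisely if both properties hold \cite{BBD2015}, and then $A$ is called \emph{feasible}.

Each separation property is NP-complete to decide \cite{H1994}, and so is feasibility \cite{BBD1997}.
Rosenke and Tredup \cite{RT2017} asked whether it helps to bound the following two parameters.
\begin{description}
\item[Event manifoldness] counts how often a label is used. In a \emph{$k$-fold} TS, no event labels more than $k$ edges.
\item[State degree] measures branching. In a \emph{$g$-grade} TS, no state has more than $g$ successors or more than $g$ predecessors. A TS that is just a directed path is \emph{linear}.
\end{description}
Their main result is that all three problems stay NP-complete for linear $3$-fold TSs and for $2$-grade $2$-fold TSs.
The two halves were published in \cite{TRW2018} and \cite{TR2018}.
The proof in \cite{RT2017} has one reduction for ESSP and feasibility and another one for SSP in each of the two classes.
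Much of its length is spent on the separation requirements that do not encode the input formula, which are met by tables of regions in eighteen auxiliary lemmas.
Later work carries the gadget method over to Boolean nets \cite{TR2018b} and to $b$-bounded nets \cite{T2021}.
These theorems include elementary nets but do not bound the event manifoldness.
The classification of Boolean state separation in \cite{TE2020} takes the elementary case from \cite{TRW2018}.

This paper gives a short proof of the whole hardness result.
It rests on two observations.
The first is that the formula can be encoded by a few types of paths in such a way that only one event is ever repeated within a path.
All other events can be made to enter or exit a region, singly or in opposite pairs, without any side effects.
This replaces the tables by one uniform argument.
The second is that replacing edges by paths of length two lets a single instance serve for SSP and ESSP together.
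Moreover, by placing two such paths in parallel, the same operation trades the third occurrence of an event for a state degree of two.
Hence the $2$-fold case needs no gadgets of its own.

Several ingredients are due to \cite{RT2017}: the source problem, the use of a key event whose signature is passed on to many copies, the forcing of an event by its two neighbors, the encoding of a clause as three events between two key copies, and the linking of gadgets by fresh events.
We arrange that every variable comes first in some clause gadget, a feature also present in \cite{TR2018b}, where each clause is written in all three rotations.
Splitting an event into a beginning and an end is an old device of concurrency theory, see for instance \cite{GV1987}.
The only external results used in our proof are the NP-completeness of the source problem \cite{MR2001} and textbook facts on bipartite matchings.
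The polynomial time algorithm of \cite{RT2017} for the SSP of linear $2$-fold TSs is a separate result that we do not revisit.

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:subdivisions} introduces the subdivision of edges, and Section~\ref{sec:hardness} states the theorem and presents the reduction.


\section{Preliminaries}
\label{sec:prelim}

A \emph{transition system} $A=(S,E,\delta,s_0)$ has a finite set $S$ of states, a finite set $E$ of events, a partial function $\delta\colon S\times E\to S$, and an initial state $s_0$.
We view $\delta(s,e)=s'$ as an edge $s\edge{e}s'$, and say that $e$ \emph{occurs} at $s$ or that $s$ is a \emph{source} of $e$.
As in \cite{RT2017}, a TS must have no loops and no parallel edges, each state must be reachable from $s_0$, and each event must label some edge.
A linear TS $s_0\edge{e_1}\cdots\edge{e_t}s_t$ is determined, up to the names of its states, by the word $e_1\cdots e_t$.

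We identify a set $R\subseteq S$ with its indicator function.
It is a \emph{region} if there is a \emph{signature} $\sig_R\colon E\to\{-1,0,1\}$ with
\[
R(s')-R(s)=\sig_R(e)\qquad\text{for every edge } s\edge{e}s'.
\]
An event \emph{exits}, \emph{obeys}, or \emph{enters} $R$ if its signature is $-1$, $0$, or $1$, respectively.
The complement of a region is a region with the negated signature.

A region $R$ \emph{separates} $s$ and $s'$ if $R(s)\neq R(s')$.
It \emph{inhibits} $e$ at $s$ if $e$ exits and $s\notin R$, or if $e$ enters and $s\in R$.
In either case, $R$ separates $s$ from every source of $e$.
A TS has the \emph{SSP} if any two distinct states are separated by some region.
It has the \emph{ESSP} if, whenever an event $e$ does not occur at a state $s$, some region inhibits $e$ at $s$.
It is \emph{feasible} if it has both properties.
The three decision problems are in NP, since at most $|S|^2+|S||E|$ regions have to be guessed and checked.

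Our source problem is \emph{cubic monotone one-in-three $3$-SAT}.
An instance $\varphi$ consists of clauses $K_1,\dots,K_m$, each a set of three variables, such that every variable lies in exactly three clauses.
In particular, there are $m$ variables.
A \emph{model} of $\varphi$ is a set $M$ of variables with $|M\cap K_i|=1$ for all $i$.
Deciding whether $\varphi$ has a model is NP-complete \cite{MR2001}.


\section{Subdivisions of Linear Transition Systems}
\label{sec:subdivisions}

This section shows how one linear TS yields instances for both input classes and all three problems.
Let $A$ be a linear TS with state set $S$, and write $s^+$ for the successor of a non-terminal state $s$.

List the sources of an event $e$ in the order of the path.
A \emph{batch} of $e$ is a nonempty set of consecutive entries of this list.
We say that $A$ \emph{isolates batches} if, for every batch $P$ and every state $s\notin P$, there is a region $R$ with $P\subseteq R$ and $s\notin R$.
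This implies the SSP, because every non-terminal state forms a batch by itself.

A \emph{cover} of $A$ is a set $\C$ of batches such that every non-terminal state lies in a member of $\C$, and any two consecutive sources of an event lie in a common member of $\C$.
The \emph{subdivision} $A[\C]$ keeps the states and the initial state of $A$, but discards its events and edges.
Instead, for every $P\in\C$, it has two new events $x_P,y_P$ and the paths
\[
s\edge{x_P}(s,P)\edge{y_P}s^+\qquad\text{for all } s\in P,
\]
where the \emph{middle states} $(s,P)$ are new.
This graph is deterministic and acyclic and has no parallel edges.
All its states are reachable and all its events are used, so it is a TS.
Figure~\ref{fig:subdivision} shows the two subdivisions that we need.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, font=\small,
  dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \r/\h in {a/0,b/-1.1,c/-2.6}{
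  \node at (-1,\h) {\r)};
  \foreach \i/\l/\t in {1/0/2.8,2/4.2/7,3/8.4/11.2}{
    \node (\r s\i) at (\l,\h) {$s_{\i}$};
    \node (\r t\i) at (\t,\h) {$s_{\i}^+$};
  }
}
\foreach \i/\p in {1/1.4,2/5.6,3/9.8}{
  \draw[->] (as\i) -- node[above] {$e$} (at\i);
  \node[dot] (bm\i) at (\p,-1.1) {};
  \draw[->] (bs\i) -- node[above] {$x_P$} (bm\i);
  \draw[->] (bm\i) -- node[above] {$y_P$} (bt\i);
}
\node[dot] (c1) at (1.4,-2.6) {};
\node[dot] (c2) at (5.6,-2.2) {};
\node[dot] (c3) at (5.6,-3.0) {};
\node[dot] (c4) at (9.8,-2.6) {};
\draw[->] (cs1) -- node[above] {$x_P$} (c1);
\draw[->] (c1) -- node[above] {$y_P$} (ct1);
\draw[->] (cs2) -- node[above] {$x_P$} (c2);
\draw[->] (c2) -- node[above] {$y_P$} (ct2);
\draw[->] (cs2) -- node[below] {$x_Q$} (c3);
\draw[->] (c3) -- node[below] {$y_Q$} (ct2);
\draw[->] (cs3) -- node[above] {$x_Q$} (c4);
\draw[->] (c4) -- node[above] {$y_Q$} (ct3);
\end{tikzpicture}
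\caption{(a) The three edges of an event $e$.
(b) Their subdivision by the batch $P=\{s_1,s_2,s_3\}$.
(c) Their subdivision by the batches $P=\{s_1,s_2\}$ and $Q=\{s_2,s_3\}$.
Dots are middle states.}
\label{fig:subdivision}
\end{figure}

\begin{lemma}
\label{lem:covers}
For a linear $3$-fold TS $A$, one can compute in polynomial time covers $\C_1$ and $\C_2$ such that $A[\C_1]$ is linear and $3$-fold, and $A[\C_2]$ is $2$-grade and $2$-fold.
\end{lemma}
\begin{proof}
Let $\C_1$ contain, for every event, the set of all its sources.
To obtain $\C_2$, replace each three-element member $\{s_1,s_2,s_3\}$, listed in path order, by $\{s_1,s_2\}$ and $\{s_2,s_3\}$.
Every edge of $A$ becomes one path in $A[\C_1]$ and at most two parallel paths in $A[\C_2]$.
The events $x_P$ and $y_P$ label $|P|$ edges each.
\end{proof}

The next lemma transfers separation and its failure from $A$ to any subdivision.

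\begin{lemma}
\label{lem:subdivision}
Let $\C$ be a cover of a linear TS $A$.
\begin{enumerate}
\item If $A$ isolates batches, then $A[\C]$ is feasible.
\item If $u$ and $u'$ are sources of different events and no region of $A$ separates them, then $A[\C]$ has neither the SSP nor the ESSP.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use three kinds of regions of $A[\C]$.
\begin{itemize}
\item The set $S$ of old states. Every $x_P$ exits and every $y_P$ enters.
\item For $P\in\C$, the set $D_P=\{(s,P)\mid s\in P\}$. Here $x_P$ enters, $y_P$ exits, and all other events obey.
\item For a region $R$ of $A$, its \emph{lift} $\hat R$, which gives the value $R(s)$ to $s$ and to all middle states $(s,P)$. Every $x_P$ obeys, and $y_P$ has signature $\sig_R(e)$ if $P$ is a batch of $e$.
\end{itemize}

For the SSP, call $s\in S$ the \emph{base} of itself and of the middle states $(s,P)$.
As $A$ has the SSP, states with different bases are separated by a lift.
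Of two distinct states with the same base, one is a middle state $(s,P)$, and $D_P$ separates it from the other.

For the ESSP, let $P\in\C$.
The region $D_P$ consists of the sources of $y_P$ and inhibits $y_P$ everywhere else.
The region $S$ inhibits $x_P$ at all middle states.
This leaves $x_P$ at a state $s\in S\setminus P$.
Take a region $R$ of $A$ with $P\subseteq R$ and $s\notin R$.
Then $D_P\subseteq\hat R$, so $\hat R\setminus D_P$ is a region with signature $\sig_{\hat R}-\sig_{D_P}$.
It excludes $s$, and $x_P$ exits it.

(2) Let $R$ be a region of $A[\C]$.
For $s\in P\in\C$ we have
\[
R(s^+)-R(s)=\sig_R(x_P)+\sig_R(y_P).
\]
Consecutive sources of an event share a member of $\C$, so the left side is the same for all sources of that event.
Thus $R\cap S$ is a region of $A$, and $R(u)=R(u')$.
Hence the SSP fails.
If $u\in P\in\C$, then $x_P$ occurs at $u$ but not at $u'$.
A region inhibiting $x_P$ at $u'$ would separate the two states, so the ESSP fails, too.
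\end{proof}


\section{The Hardness of Linear 3-Fold and 2-Grade 2-Fold Inputs}
\label{sec:hardness}

We now prove the theorem of Rosenke and Tredup.

\begin{theorem}
\label{thm:main}
SSP, ESSP, and feasibility are NP-complete on linear $3$-fold TSs and on $2$-grade $2$-fold TSs.
Consequently, they are NP-complete on $g$-grade $k$-fold TSs whenever $g\geq1$ and $k\geq3$, and whenever $g\geq2$ and $k\geq2$.
\end{theorem}

We translate an instance $\varphi$ into a linear $3$-fold TS $A^\varphi$.
If $\varphi$ has no model, the first two states of $A^\varphi$ cannot be separated.
If $\varphi$ has a model, $A^\varphi$ isolates batches.
Section~\ref{sec:subdivisions} then does the rest.

The bipartite incidence graph of clauses and variables is $3$-regular.
By Hall's theorem it has a perfect matching, and one can be found in polynomial time.
We may therefore number the variables $X_1,\dots,X_m$ so that $X_i\in K_i$.
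Write $K_i=\{X_i,Y_i,Z_i\}$, where $Y_i$ and $Z_i$ stand for members of $\{X_1,\dots,X_m\}$.

Let $n=2m+2$.
Our gadgets use the following distinct events: the variables, a \emph{key event} $\kappa$, the \emph{key copies} $a_3,\dots,a_n$, and the \emph{opposites} $b_0,\dots,b_{n-1}$.
We also put $a_0=a_1=a_2=\kappa$.
The gadgets are linear TSs with pairwise disjoint state sets, given by their words.
\begin{description}
\item[Generator.] The TS $G$ places $b_j$ between $a_j$ and $a_{j+1}$ for $0\leq j<n$:
\[
G=\kappa\;b_0\;\kappa\;b_1\;\kappa\;b_2\;a_3\;b_3\;a_4\;\cdots\;b_{n-1}\;a_n.
\]
\item[Feedback.] The TS $F$ places $a_j$ between $b_{j-3}$ and $b_{j-2}$ for $3\leq j\leq n$:
\[
F=b_0\;a_3\;b_1\;a_4\;b_2\;\cdots\;a_n\;b_{n-2}.
\]
\item[Translators.] The TS $T_i$ places the clause $K_i$ between two key copies for $1\leq i\leq m$:
\[
T_i=a_{2i+1}\;X_i\;Y_i\;Z_i\;a_{2i+2}.
\]
\end{description}
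With fresh \emph{connector} events $c_0,\dots,c_m$, each leading from the last state of a gadget to the first state of the next, we define
\[
A^\varphi=G\;c_0\;F\;c_1\;T_1\;c_2\;T_2\;\cdots\;c_m\;T_m.
\]
This TS is $3$-fold: $\kappa$ occurs three times in $G$, a key copy occurs in $G$, $F$, and one translator, an opposite occurs at most twice, and a variable occurs in three translators.

Let $u_0,u_1,\dots$ be the states of $A^\varphi$ in path order.
The three $\kappa$-edges start at $u_0$, $u_2$, and $u_4$.
An event that is neither $\kappa$ nor a connector is called \emph{plain}.
By construction, \emph{a plain event occurs at most once in each gadget}.

Regions of $A^\varphi$ are easy to specify.
Assign values in $\{-1,0,1\}$ to the non-connector events such that the nonzero values alternate in sign along each gadget.
Then some region has these values as signatures.
Indeed, give the first state of a gadget the value $1$ if the first nonzero value in that gadget is $-1$, give it $0$ otherwise, and add up along the gadget.
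All states receive $0$ or $1$.
The connectors impose no condition, as each labels a single edge.

The following lemma ties the key event to the formula.

\begin{lemma}
\label{lem:key}
If a region of $A^\varphi$ separates $u_0$ and $u_1$, then $\varphi$ has a model.
Conversely, if $\varphi$ has a model, then $A^\varphi$ has a region $R_{key}$ that all $a_j$ exit and all $b_j$ enter.
\end{lemma}
\begin{proof}
Let $R$ separate $u_0$ and $u_1$.
After complementing if necessary, $\kappa=a_0=a_1=a_2$ exits $R$.
An event that stands directly between two exiting events must enter, and one that stands directly between two entering events must exit.
So if $3\leq j\leq n$ and $a_0,\dots,a_{j-1}$ exit, then $G$ makes $b_{j-3}$ and $b_{j-2}$ enter, and $F$ makes $a_j$ exit.
By induction, all $a_j$ exit.

In $T_i$, the state before $X_i$ is therefore outside $R$, and the state after $Z_i$ is inside.
This gives
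\[
\sig_R(X_i)\geq0\qquad\text{and}\qquad\sig_R(X_i)+\sig_R(Y_i)+\sig_R(Z_i)=1.
\]
Every variable is some $X_i$, so all variables have signature $0$ or $1$.
By the equations, the entering variables form a model.

Conversely, let $M$ be a model.
Assign $-1$ to all $a_j$, assign $1$ to all $b_j$ and to the variables in $M$, and assign $0$ to the remaining variables.
The signs alternate in $G$ and $F$, and the nonzero values of each $T_i$ read $-1,1,-1$.
\end{proof}

It remains to show that $R_{key}$ is the only region that is hard to find.

\begin{lemma}
\label{lem:isolation}
If $\varphi$ has a model, then $A^\varphi$ isolates batches.
\end{lemma}
\begin{proof}
Let $P$ be a batch of an event $e$, let $s\notin P$, and let $H$ be the gadget containing $s$.
As we may take complements, it suffices to find a region that is constant on $P$ and has the other value at $s$.

If $H$ contains no state of $P$, take the state set of $H$.
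It is a region because only connectors cross its border.
If $s$ and a state of $P$ are the two ends of a $\kappa$-edge, in either order, then $e\in\{\kappa,b_0,b_1,b_2\}$.
Take $R_{key}$, which is constant on $P$ because $e$ does not obey it, and which changes its value along every $\kappa$-edge.

Assume that neither situation applies.
Then the states of $P$ in $H$ all lie on the same side of $s$.
For $e\neq\kappa$ this is clear, as there is only one.
For $e=\kappa$, a state that lies between two members of the batch $P$ without belonging to it is the target of a $\kappa$-edge from $P$, which we have excluded.
Let $t$ be the state of $P$ in $H$ nearest to $s$.
The path between $s$ and $t$ stays in $H$ and is not a single $\kappa$-edge.
Since no two $\kappa$-edges are adjacent, it carries a plain event $f$.

We now give at most two plain events a nonzero value, and assign $0$ to all other non-connector events.
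If there are two, they get opposite signs.
As no gadget repeats a plain event, such an assignment alternates and defines a region.
\begin{description}
\item[Case 1:] $e$ is $\kappa$ or a connector.
Then all of $P$ lies in $H$.
Assign $1$ to $f$.
Within $H$, the region changes its value exactly at the $f$-edge, which lies between $s$ and $P$.
\item[Case 2:] $e$ is plain and $s$ comes after $t$.
Assign $-1$ to $e$.
The region contains all sources of $e$ and no state of $H$ after $t$.
\item[Case 3:] $e$ is plain and $s$ comes before $t$.
Then $f\neq e$, as the only $e$-edge of $H$ starts at $t$.
Assign $1$ to $f$ and $-1$ to $e$.
The region contains all sources of $e$.
It excludes the states of $H$ up to and including the source of $f$, and $s$ is one of them.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP was noted in Section~\ref{sec:prelim}.
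Given $\varphi$, construct $A^\varphi$ and, by Lemma~\ref{lem:covers}, the linear $3$-fold TS $A^\varphi[\C_1]$ and the $2$-grade $2$-fold TS $A^\varphi[\C_2]$.
This takes polynomial time.

If $\varphi$ has a model, both TSs are feasible by Lemma~\ref{lem:isolation} and Lemma~\ref{lem:subdivision}(1).
If $\varphi$ has no model, then by Lemma~\ref{lem:key} no region of $A^\varphi$ separates $u_0$ and $u_1$.
These states are sources of the different events $\kappa$ and $b_0$, so by Lemma~\ref{lem:subdivision}(2) both TSs have neither the SSP nor the ESSP.
Hence each of the two constructions is a reduction to all three problems.
Every other class named in the theorem contains one of the two classes just treated.
\end{proof}


\section{Conclusion}

The hardness of restricted elementary net synthesis can be traced to a single word of length $14m+7$, and the two hard input classes arise as two subdivisions of this word.
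The resulting instances are acyclic and have $O(m)$ states.
Each of them is either feasible or lacks both separation properties.
Thus, in both classes, every property of TSs that follows from feasibility and implies at least one of SSP and ESSP is NP-hard to decide.
Our argument needs either a third occurrence or a parallel path, so it does not address ESSP and feasibility for linear $2$-fold TSs, the case left open in \cite{RT2017}.


\end{document}
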